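\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newcommand{\K}{\overline{K}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Dim}{\operatorname{Dim}}
\begin{document}
\title{Markov Processes over Arbitrarily Ramified Infinite Extensions of a Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kochubei's stable-like process on the conjugate of an infinite
extension of a local field, with no restriction on characteristic or
ramification. We find all radial symbols that generate a process of this kind.
For the power symbol we compute the Hausdorff and packing measures of the
paths for every gauge, and prove uniform dimension formulas. An exact
Hausdorff gauge was previously known for tamely ramified extensions in
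characteristic zero. We also show that every L\'evy process on a Vilenkin group
has an exact Hausdorff gauge.
\end{abstract}

\section{Introduction}

There is a detailed theory of Markov processes on local fields and on locally
compact ultrametric spaces; see [K4, BGPW]. An infinite algebraic extension
$K$ of a local field $k$ is not locally compact and lies outside this theory.
Assuming that $\operatorname{char}k=0$, Kochubei [K1] introduced an operator
$D^\alpha$ whose symbol equals $\|\xi\|^\alpha$ outside the unit ball of $K$
and vanishes inside it. His main theorem ([K1], Theorem 3) states that
$-D^\alpha$ generates a cadlag Markov process $X(t)$ on the conjugate space
$\K$, with a Gaussian invariant measure $\mu$. Started at the origin, the
process stays in a compact subgroup $S$.

The L\'evy measure of $X$ was found in [K2], where it is also shown that the
transition probabilities are not absolutely continuous with respect to $\mu$.
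For other measures on such spaces see [Y].

The sharpest result on the paths that we know of is in [K3]. It relies on
Evans's theory [E] of L\'evy processes on Vilenkin groups, that is, on
non-discrete, metrizable, locally compact, totally disconnected Abelian
groups. Evans obtains an exact Hausdorff gauge for the range when the
probability of not returning to a small ball is bounded away from zero. In
[K3] this condition is verified for tamely ramified extensions. That excludes,
for instance, the algebraic closure of $\mathbb Q_p$ and the field generated by
the $p$-power roots of unity. It is also noted in [K3] that Evans's uniform
dimension theorems do not apply to $X$.

In this paper the assumptions on characteristic and ramification are removed,
and the conclusions are made exact. Theorem 1 determines all radial symbols
for which Kochubei's theorem holds. It also gives all invariant probability
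measures and, for monotone symbols, the Lebesgue decomposition of the
transition probabilities.

Our main result, Theorem 3, concerns the power symbol. Let $q$ be the
cardinality of the residue field of $k$, and give the weight $h_n$ to the
cosets of the $n$-th subgroup in the chain used in [K3]. Then, almost surely
and for all Borel sets $E$ of positive Lebesgue measure $|E|$,
\[
\HH^h(X(E))=\frac{|E|}{\gamma(h)},\qquad
\gamma(h)=\inf\Big\{s>0:\ \sum_n\exp(-sq^{\alpha n}h_n)<\infty\Big\}.
\]
This holds for every gauge $h$ and every extension. The same theorem gives the
packing measure for every gauge, and the Hausdorff and packing dimensions of
$X(E)$ for all $E$ at once.

To deal with the remaining symbols we prove in Theorem 2 that the existence of
an exact gauge needs neither Evans's condition nor any other hypothesis on the
process. The gauge in that theorem is not explicit, and in that generality we
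do not compute the measures belonging to other gauges.

Several ingredients are borrowed. Mixtures of averaging operators are the
basic device of [BGPW]. The classification of symbols is an analogue of the
Schoenberg-type theorem of Evans and Raban [ER] for the spaces $k^n$. The
comparison of Hausdorff and packing measures with the occupation measure is
the classical method surveyed in [T]. It was brought to Vilenkin groups in [E],
which also contains a zero-infinity law for packing measure. The covering
argument for uniform dimension follows the pattern of [HP].

\section{The Conjugate Space and Its Support Subgroup}

1. Let $k$ be a non-Archimedean local field of any characteristic, with prime
element $\varpi$ and residue field of cardinality $q$. Let $K$ be the union of
a strictly increasing sequence of finite extensions
$k=K_1\subset K_2\subset\ldots$, which need not be separable. The degrees
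$m_n=[K_n:k]$ satisfy $m_n\ge2^{n-1}$. Denote by $q_n$ the cardinality of the
residue field of $K_n$, and put $q_\infty=\lim q_n\le\infty$.

Let $\|\cdot\|$ be the absolute value on $K$ with $\|\varpi\|=q^{-1}$. Let $O$
be its closed unit ball and $O_n=O\cap K_n$. The degree $m_n$ is the product of
the ramification index and the residue degree ([Se], Chapter II). Hence
$[\xi O_n:\eta O_n]=(\|\xi\|/\|\eta\|)^{m_n}$ for $\xi,\eta\in K_n$ with
$0<\|\eta\|\le\|\xi\|$. Letting $n\to\infty$ we get
\begin{equation}\label{index}
[\xi O:\eta O]=\infty\qquad\text{if } 0<\|\eta\|<\|\xi\|.
\end{equation}
The same formula shows that, for $\xi$ uniformly distributed in
$\varpi^{-n}O_n$,
\begin{equation}\label{tail}
\PP\{\|\xi\|\le q^{n-y}\}\le q^{-ym_n},\qquad y\ge0.
\end{equation}

2. Let $\K$ be the space of all $k$-linear functionals on $K$ with the topology
of pointwise convergence. It is the projective limit of the dual spaces
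$K_n^*$. In characteristic zero this is the space of [K1], by Proposition 1 of
that paper. We shall not need the normalized traces used there.

Fix a rank zero additive character $\chi$ of $k$. Put
$\chi_\xi(x)=\chi(\langle\xi,x\rangle)$ for $\xi\in K$, $x\in\K$. A probability
measure $\rho$ on $\K$ is determined by its projections to the spaces $K_n^*$,
and therefore by $\widehat\rho(\xi)=\int\chi_\xi\,d\rho$. Set
\[
S=\{x\in\K:\ \langle O,x\rangle\subset O_1\},\qquad A=K/O .
\]

\begin{prop}
The characters $\chi_\xi$ identify $S$ with the compact dual of the discrete
group $A$.
\end{prop}

{\it Proof.} The pairing $\chi(\langle\xi,x\rangle)$ puts $K_n$ and $K_n^*$ in
Pontryagin duality. Since $O_n$ is an $O_1$-module, its annihilator is
$\{x\in K_n^*:\langle O_n,x\rangle\subset O_1\}$, and this group is dual to
$K_n/O_n$. The projective limit of these annihilators is $S$, and the union of
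the groups $K_n/O_n$ is $A$. $\Box$

\medskip
In characteristic zero this is Lemma 1 of [K2]. For a subgroup $B\subset A$,
the normalized Haar measure of the annihilator $B^\perp\subset S$ has Fourier
transform $1_B$. In particular the normalized Haar measure $\mu$ of $S$ has
$\widehat\mu=1_O$ on $K$, so it is the Gaussian measure of [K1].

The finite groups $\Xi_n=\varpi^{-n}O_n/O_n$ increase to $A$. Thus $S_0=S$ and
$S_n=\Xi_n^\perp$ form a base of neighbourhoods of zero in $S$. In
characteristic zero this is the chain of [K3]. For any probability measure
$\rho$ on $S$,
\begin{equation}\label{mean}
\rho(S_n)=\frac1{|\Xi_n|}\sum_{\xi\in\Xi_n}\widehat\rho(\xi).
\end{equation}
We use on $S$ the ultrametric equal to $q^{-n}$ when
$x-y\in S_n\setminus S_{n+1}$. The metric of [K3] has the same balls, and
hence the same family of Hausdorff measures. In that metric, however, the whole
path has dimension zero.

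\section{Heat Equation with a Radial Symbol}

1. Let $V=\{\|\xi\|:\xi\in K\setminus O\}$. Given $\Psi:V\to\mathbb R$, put
$\psi(\xi)=\Psi(\|\xi\|)$ for $\xi\notin O$, and $\psi=0$ on $O$. We regard
$\psi$ also as a function on $A$. Call $\Psi$ {\it admissible} if there are
probability measures $\pi(t,\cdot)$ on $\K$, $t>0$, with Fourier transforms
$e^{-t\psi}$. Vanishing of $\psi$ on $O$ is no restriction, since it is
necessary for $\mu$ to be invariant.

Let $\mathcal E$ be the space of functions on $\K$ that come from a locally
constant function on some $K_n^*$. For $f\in\mathcal E$ and $x\in\K$ there is a
finite expansion $f(x+y)=\sum_{\xi\in A}f_\xi(x)\chi_\xi(y)$, $y\in S$. We
define
\[
(D^\Psi f)(x)=\sum_{\xi\in A}\psi(\xi)f_\xi(x),\qquad
(U_tf)(x)=\int f(x+y)\,\pi(t,dy).
\]
For $\Psi(r)=r^\alpha$ the operator $D^\Psi$ agrees on $S$ with $D^\alpha$, by
Proposition 5 of [K1].

2. Suppose first that $\Psi$ is non-negative and non-decreasing. For $v>0$ the
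set $A_v=\{\xi\in A:\psi(\xi)\le v\}$ is a subgroup, by the ultrametric
inequality. Let $\mu_v$ be the normalized Haar measure of $H_v=A_v^\perp$.

Take a Poisson point process $\{(t_i,v_i)\}$ of unit intensity on
$(0,\infty)^2$. Given these points, take independent elements $Y_i\in S$ with
distributions $\mu_{v_i}$, and set
\begin{equation}\label{X}
X(t)=\sum_{t_i\le t}Y_i .
\end{equation}
We have $H_v\subset S_n$ for $v\ge\Psi(q^n)$. Thus in a bounded time interval
only finitely many terms lie outside $S_n$, and the series converges uniformly
on such intervals. So $X$ is a L\'evy process: it is cadlag, $X(0)=0$, and its
increments are stationary and independent. Moreover,
\[
\EE\chi_\xi(X(t))=\exp\Big(-t\int_0^\infty(1-1_{A_v}(\xi))\,dv\Big)=e^{-t\psi(\xi)}.
\]

For a non-decreasing $F:V\to[0,\infty)$, write $F(r-)$ for the supremum of $F$
over $\{s\in V:s<r\}$, or $0$ if this set is empty.

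\begin{teo}
(a) A function $\Psi$ is admissible if and only if
\begin{equation}\label{class}
\Psi(r)=F(r)+\frac{c(r)}{q_\infty-1},\qquad 0\le c(r)\le F(r)-F(r-),
\end{equation}
for some non-decreasing $F:V\to[0,\infty)$ and some function $c$. If
$q_\infty=\infty$, the fraction is read as zero.

(b) If $\Psi$ is admissible, then $\pi(t,\cdot)$ is the distribution at time
$t$ of a L\'evy process $X$ in $S$. The Markov process $x+X(t)$ on $\K$ has
generator $-D^\Psi$, in the sense that
\[
\frac{\partial}{\partial t}U_tf+D^\Psi U_tf=0,\qquad f\in\mathcal E,
\]
and $\mu$ is an invariant measure for it. If $\Psi>0$, its invariant
probability measures are precisely those preserved by all shifts from $S$.

(c) If $\Psi$ is non-decreasing and $\lambda_*=\inf\Psi\ge0$, then
$\pi(t,\cdot)$ is the sum of $(1-e^{-t\lambda_*})\mu$ and a measure singular
with respect to $\mu$. In particular,
$\sup_B|\pi(t,B)-\mu(B)|=e^{-t\lambda_*}$, the supremum being over Borel sets.
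\end{teo}

{\it Proof.} (a) Let $\Psi$ be admissible; then $\psi\ge0$. The mean of
$e^{-t\psi}$ over a ball $B\supset O_n$ of $K_n$ is the $\pi(t,\cdot)$-measure
of the annihilator of $B$. It therefore decreases as $B$ grows. Letting $t\to0$
we see that the mean of $\psi$ over $B$ increases with $B$.

For $r\in V$ and large $n$, let $F_n(r)$ and $F_n^\circ(r)$ be the means of
$\psi$ over the balls $\|\xi\|\le r$ and $\|\xi\|<r$ of $K_n$. The second ball
has index $q_n$ in the first, so
\[
\Psi(r)=F_n(r)+\frac{F_n(r)-F_n^\circ(r)}{q_n-1}.
\]
Also $0\le F_n^\circ(r)\le F_n(r)\le\Psi(r)$, and $F_n(s)\le F_n^\circ(r)$ for
$s<r$. As $V$ is countable, $F_n$ and $F_n^\circ$ converge pointwise along a
subsequence, to $F$ and $F^\circ$ say. This gives (\ref{class}) with
$c=F-F^\circ$.

Conversely, assume (\ref{class}). If $q_\infty=\infty$, the process is given by
(\ref{X}). Let $q_\infty<\infty$. For $r\in V$, the subgroup $\{\|\xi\|<r\}$ of
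$A$ has index $q_\infty$ in $\{\|\xi\|\le r\}$. Let $\kappa_r$ be the uniform
distribution on the set-theoretic difference of their annihilators. Then
$1-\widehat\kappa_r$ is the symbol corresponding to
\[
\Psi_r=1_{[r,\infty)}+(q_\infty-1)^{-1}1_{\{r\}}.
\]
We have $\Psi=F_0+\sum_rc(r)\Psi_r$, where $F_0(s)=F(s)-\sum_{r\le s}c(r)$. The
bound on $c$ makes $F_0$ non-negative and non-decreasing.

Take the process (\ref{X}) for $F_0$ and add to it independent compound Poisson
processes with rates $c(r)$ and jump distributions $\kappa_r$. The measure
$\kappa_r$ is carried by $S_n$ when $r>q^n$, and
$\sum_{r\le q^n}c(r)\le F(q^n)$. So the sum converges for the same reason as
(\ref{X}), and it is a L\'evy process with the required Fourier transform.

(b) The process has just been constructed. The equation follows from
\[
(U_tf)(x+y)=\sum_\xi e^{-t\psi(\xi)}f_\xi(x)\chi_\xi(y),\qquad y\in S.
\]
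A probability measure $\rho$ is invariant if and only if $\psi\widehat\rho=0$,
and this holds for $\mu$. If $\Psi>0$, the condition says that $\widehat\rho$
vanishes outside $O$, that is, $\rho*\mu=\rho$. This is equivalent to
invariance under shifts from $S$.

(c) Comparison of Fourier transforms gives
$\pi(t,\cdot)=\int_0^\infty\mu_v\,te^{-tv}\,dv$. For $v<\lambda_*$ we have
$\mu_v=\mu$. For $v>\lambda_*$ the group $A_v$ is infinite by (\ref{index}), so
$\mu(H_v)=0$. Hence the integral over $v>\lambda_*$ is carried by the
$\mu$-null set $\bigcup_jH_{\lambda_*+1/j}$. $\Box$

\medskip
{\bf Remarks.} 1. If the residue field of $K$ is infinite, the admissible
functions are exactly the non-negative non-decreasing ones, in analogy with
[ER]. If it is finite, there are others, such as $\Psi_r$.

2. Every $k$-automorphism of $K$ preserves $\|\cdot\|$. Its action on $\K$
therefore preserves the law of $X$, which extends the Galois invariance proved
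in [K1].

\section{Occupation Times and Hausdorff Measure}

1. In this section $X$ is an arbitrary L\'evy process on a complete separable
Abelian group $G$. We assume that $G$ has a strictly decreasing chain of open
subgroups $G=G_0\supset G_1\supset\ldots$, with intersection $\{0\}$, which is
a base of neighbourhoods of zero. Every Vilenkin group has such a chain. A
coset of $G_n$ is called a {\it ball of rank} $n$.

A {\it gauge} is a sequence $h=(h_n)$ of positive numbers which is
non-increasing for large $n$. A ball of rank $n$ has weight $h_n$. The
Hausdorff measure $\HH^h(B)$ is the limit, as $N\to\infty$, of the infimum of
the total weight of countable coverings of $B$ by balls of rank at least $N$.
The packing premeasure of $B$ is the limit of the supremum of the total weight
of disjoint families of such balls meeting $B$. The packing measure
$\mathcal P^h(B)$ is the infimum of the sums of premeasures over countable
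coverings of $B$.

Let $\zeta$ be an exponential time of mean 1, independent of $X$. Put
\[
R=X([0,\zeta)),\qquad \nu(B)=|\{t<\zeta:X(t)\in B\}| .
\]
The set $R$ is Borel, since it differs from its closure by a countable set. By
Fubini's theorem, an almost sure statement about $R$ holds almost surely for
$X([0,T))$ with almost every $T$.

Let $\tau_n(t)$ be the time spent in $G_n$ before $\min(t,\zeta)$. Put
$\tau_n=\nu(G_n)$ and $u_n=\EE\tau_n$, and let $(\tau_n')$ be an independent
copy of the sequence $(\tau_n)$.

We shall often {\it restart} the process at a stopping time $\sigma$. By the
strong Markov property, given $\sigma<\zeta$, the pair
$(X(\sigma+\cdot)-X(\sigma),\zeta-\sigma)$ is a copy of $(X,\zeta)$ independent
of the past. For a ball $B$ meeting $R$, let $\tau_n^B$ be the variable
$\tau_n$ for the process restarted on first entering $B$. If $B$ has rank $M$
and $n\le M$, then $\tau_n^B\le\nu(B+G_n)$.

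\begin{prop}
(a) Each $\tau_n$ is exponentially distributed. This remains true if $\zeta$
has any other mean.

(b) For every measurable $\Phi\ge0$,
\[
\EE\sum_B\Phi\big((\tau_n^B)_n\big)=u_M^{-1}\,\EE\Phi\big((\tau_n)_n\big),
\]
where the sum is over the balls of rank $M$ that meet $R$.

(c) For every measurable $\Phi\ge0$,
\[
\EE\int\Phi\big((\nu(x+G_n))_n\big)\,\nu(dx)=\EE\Phi\big((\tau_n+\tau'_n)_n\big).
\]
\end{prop}

{\it Proof.} (a) At the moment when the time spent in $G_n$ starts to exceed
$a$, the process is in $G_n$, by right continuity. Restarting there gives
$\PP\{\tau_n>a+b\}=\PP\{\tau_n>a\}\PP\{\tau_n>b\}$. Also $0<\tau_n\le\zeta$.

(b) Restarting at the entrance into $B$ gives
$\EE\nu(B)=u_M\PP\{B\cap R\ne\emptyset\}$. Since $\sum_B\nu(B)=\zeta$, the
probabilities $\PP\{B\cap R\neq\emptyset\}$ add up to $u_M^{-1}$. The same
restart now gives the formula.

(c) Write the left side as an integral over $0<t<\zeta$ with $x=X(t)$, and put
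$\zeta=t+s$. The pair $(t,s)$ is then integrated against
$e^{-t}e^{-s}\,dt\,ds$. For fixed $t$, the processes $X(t+r)-X(t)$, $r\ge0$,
and $X(t)-X((t-r)-)$, $0\le r<t$, are independent and distributed as $X$. The
times they spend in $G_n$ before $s$ and $t$ respectively add up to
$\nu(X(t)+G_n)$. $\Box$

\begin{prop}
Let $h$ be a gauge, $0<c<\infty$, and $W=\limsup_n(\tau_n+\tau_n')/h_n$.

(a) If $W<\infty$ almost surely, then $\HH^h(R)>0$ almost surely. If $W\le c$
almost surely, then almost surely $\HH^h(B\cap R)\ge\nu(B)/c$ for all Borel
$B$.

(b) Suppose that for every $N$
\begin{equation}\label{bad}
\liminf_{M\to\infty}\frac{h_M}{u_M}\,\PP\{\tau_n<ch_n\text{ for }N\le n\le M\}=0.
\end{equation}
Then almost surely $\HH^h(B\cap R)\le\nu(B)/c$ for all Borel $B$.
\end{prop}

{\it Proof.} (a) Let $D_{b,N}$ be the set of $x$ with $\nu(x+G_n)\le bh_n$ for
all $n\ge N$. A ball of rank $n\ge N$ meeting $D_{b,N}$ has $\nu$-measure at
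most $bh_n$. Hence $\HH^h(B\cap R)\ge\nu(B\cap D_{b,N})/b$. If $W<\infty$, then
by Proposition 2(c) the union of these sets over integers $b,N$ carries $\nu$.
If $W\le c$, the union over $N$ carries $\nu$ for each rational $b>c$. Both
assertions follow.

(b) Call a ball of rank $n\in[N,M]$ {\it heavy} if its $\nu$-measure is at
least $ch_n$. Let $L_{N,M}$ be the number of balls of rank $M$ that meet $R$
and lie in no heavy ball. Each such ball $B$ has $\tau_n^B<ch_n$ for
$N\le n\le M$. By Proposition 2(b), (\ref{bad}) and Fatou's lemma, almost surely
$\liminf_Mh_ML_{N,M}=0$ for all $N$.

Let $C$ be a ball of rank at most $N$. Cover $C\cap R$ by the maximal heavy
balls in $C$ together with the $L_{N,M}$ balls above. The total weight is at
most $\nu(C)/c+h_ML_{N,M}$. Thus $\HH^h(C\cap R)\le\nu(C)/c$ for every ball
$C$. An open set is a countable disjoint union of balls, and $\nu$ is outer
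regular, so the inequality extends to all Borel sets. $\Box$

\medskip
2. We now construct an exact gauge by keeping only a sparse set of ranks. Along
these ranks the variables $\tau_n/u_n$ will either be nearly independent or
converge.

\begin{teo}
For every L\'evy process $X$ on $G$ there is a gauge $h$ such that almost
surely
\[
0<\HH^h(X([0,t]))<\infty\qquad\text{for all }t>0.
\]
If almost surely $X(t)\ne0$ and $X(t-)\ne0$ for all $t>0$, then $h$ can be
chosen so that, almost surely, $\HH^h$ coincides with $\nu$ on the Borel
subsets of $R$.
\end{teo}

{\it Proof.} It is enough to prove the first assertion for $R$. Restart the
process at its first visit to $G_n$ after time $\varepsilon$. This gives
\begin{equation}\label{g}
\frac{\EE\tau_n(\varepsilon)}{u_n}=\PP\{X([\varepsilon,\zeta))\cap G_n=\emptyset\}
\ \uparrow\ g(\varepsilon)\qquad(n\to\infty),
\end{equation}
where $g(\varepsilon)$ is the probability that the closure of
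$X([\varepsilon,\zeta))$ does not contain $0$. The function $g$ is
non-decreasing; put $\delta=g(0+)$. Under the additional hypothesis of the
theorem, $\delta=1$.

\smallskip
{\it Case 1: $\delta>0$.} By (\ref{g}), $\lim u_n\le\varepsilon/\delta$ for all
$\varepsilon>0$, so $u_n\to0$. We claim that for any $x>0$ and any event
$\Lambda$ determined by $X$ and $\zeta$,
\begin{equation}\label{mix}
\liminf_n\PP(\Lambda\cap\{\tau_n>xu_n\})\ge e^{-x/\delta}\,\PP(\Lambda).
\end{equation}

Let $\eta$ be a further independent exponential time. By Proposition 2(a),
$\tau_n(\eta)$ is exponential, and by (\ref{g}),
$\EE\tau_n(\eta)/u_n\to\EE g(\eta)\ge\delta$. Therefore
\[
\liminf_n\PP\{\tau_n(\varepsilon)>xu_n\}\ge e^{-x/\delta}-\PP\{\eta>\varepsilon\}.
\]
The last term can be dropped, since the mean of $\eta$ is arbitrary.

As $\varepsilon\downarrow0$, the $\sigma$-algebras generated by $\zeta$ and the
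increments of $X$ after time $\varepsilon$ increase and generate
$\sigma(X,\zeta)$. Choose events $\Lambda^\varepsilon$ in them with
$\PP(\Lambda\triangle\Lambda^\varepsilon)\to0$. Consider the event that $X$
spends more than $xu_n$ in $G_n$ during $[0,\varepsilon]$. It is independent of
$\Lambda^\varepsilon$, it contains $\{\tau_n(\varepsilon)>xu_n\}$, and together
with $\zeta>\varepsilon$ it implies $\tau_n>xu_n$. So the left side of
(\ref{mix}) is at least
\[
e^{-x/\delta}\PP(\Lambda^\varepsilon)-\PP(\Lambda\triangle\Lambda^\varepsilon)-\PP\{\zeta\le\varepsilon\}.
\]
Letting $\varepsilon\to0$ proves the claim.

Choose ranks $n_2<n_3<\ldots$ inductively, writing $b_j=u_{n_j}\log j$ and
$\Lambda_j=\{\tau_{n_j}\le\delta b_j\}$. By (\ref{mix}) with $x=\delta\log j$,
we can take $n_j$ so large that
\[
\PP(\Lambda_l\cap\ldots\cap\Lambda_j)\le\Big(1-\frac1{2j}\Big)\PP(\Lambda_l\cap\ldots\cap\Lambda_{j-1})
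\qquad(2\le l<j),
\]
and also $b_j\le b_{j-1}/2$. Put $h_n=b_j$ for $n_j\le n<n_{j+1}$.

For fixed $N$ and $M=n_j$, the expression in (\ref{bad}) with $c=\delta$ is
$O(j^{-1/2}\log j)$. Hence $\HH^h(B\cap R)\le\nu(B)/\delta$. On the other hand,
for $c>1$,
\[
\sum_j\PP\{\tau_{n_j}+\tau'_{n_j}>cb_j\}=\sum_j(1+c\log j)j^{-c}<\infty .
\]
Since $\tau_n$ decreases with $n$, we get $W\le1$, and so
$\HH^h(B\cap R)\ge\nu(B)$. This proves both assertions in Case 1.

\smallskip
{\it Case 2: $\delta=0$.} We show that $Z_n=\tau_n/u_n$ converges in $L_2$. Let
$\ell$ be the supremum of those $s<\zeta$ for which $0$ lies in the closure of
$X([s,\zeta))$.

For $m>n$ write $\tau_n\tau_m$ as the measure of the set of pairs $s,t<\zeta$
with $X(s)\in G_n$ and $X(t)\in G_m$. Restarting at $t$ shows that the part
$t<s$ has expectation $u_mu_n$. Restarting at the first visit to $G_m$ after
$s$ shows that the part $s<t$ has expectation
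\[
u_m\int_0^\infty\PP\{X(s)\in G_n,\ X([s,\zeta))\cap G_m\ne\emptyset\}\,ds\ \ge\ u_m\EE\tau_n(\ell).
\]
Since $\EE Z_n^2=2$, it follows that
\begin{equation}\label{cauchy}
\EE(Z_n-Z_m)^2\le2\,\EE\,\frac{\tau_n-\tau_n(\ell)}{u_n}.
\end{equation}
The fraction on the right is bounded by the standard exponential variable
$Z_n$. So it suffices to show that it tends to zero in probability.

Fix $a,\varepsilon>0$. The closure of $X([\ell+\varepsilon,\zeta))$ misses $0$,
so $\tau_n=\tau_n(\ell+\varepsilon)$ for all large $n$. For $j\ge0$ let
$\sigma_j$ be the moment when the time spent in $G_n$ starts to exceed $jau_n$.
Then $\PP\{\sigma_j<\zeta\}=e^{-ja}$.

Suppose that $\tau_n(\ell+\varepsilon)-\tau_n(\ell)>2au_n$, and take the least
$j$ with $jau_n\ge\tau_n(\ell)$. Then $\ell\le\sigma_j<\zeta$ and
$\tau_n(\sigma_j+\varepsilon)-\tau_n(\sigma_j)>au_n$. Restart at each
$\sigma_j$ and use Markov's inequality with (\ref{g}). We obtain
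\[
\limsup_n\PP\{\tau_n-\tau_n(\ell)>2au_n\}\le\sum_{j\ge0}e^{-ja}\,\frac{g(\varepsilon)}a .
\]
This tends to $0$ with $\varepsilon$, because $\delta=0$. By (\ref{cauchy}),
$Z_n$ converges in $L_2$.

Choose a subsequence $Z_{n_j}$ converging almost surely, and put $h_n=u_{n_j}$
for $n_j\le n<n_{j+1}$. Then $W<\infty$, so $\HH^h(R)>0$. By Proposition 2(b),
the balls of rank $n_j$ meeting $R$ have expected total weight 1. Fatou's lemma
gives $\HH^h(R)<\infty$. $\Box$

\medskip
{\bf Remark.} The gauge just constructed tends to zero unless $X$ spends a
positive time at the origin, as a compound Poisson process does. Indeed,
$\lim u_n=\EE\nu(\{0\})$.

\section{Paths of the Stable-Like Process}

1. We return to the process (\ref{X}). For an interval $I$ write
$Y(I)=\sum_{t_i\in I}Y_i$. Say that $I$ is {\it $a$-marked} if it contains a
point $t_i$ with $v_i\le a$.

\begin{prop}
Let $\Psi$ be non-negative and non-decreasing.

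(a) Let $0<a\le b$, and let $L\supset H_b$ be a closed subgroup of $S$. The
probability that $Y(I)\in L$ for some $a$-marked interval $I\subset[0,T]$ is at
most $(b^2T^2+bT)\mu_a(L)$.

(b) If $\Psi$ is unbounded, then almost surely $Y(I)\neq0$ for every bounded
interval $I$ of positive length. In particular $X$ is injective, and
$X(t-)\ne0$ for $t>0$.
\end{prop}

{\it Proof.} (a) Modulo $L$ only the terms with $v_i\le b$ matter. Their number
$J$ in $[0,T]$ is Poisson with mean $bT$. Thus $Y(I)$ is, modulo $L$, the sum
of one of at most $J^2$ blocks of consecutive terms.

Condition on the Poisson points, and take a block containing a term with
$v_i\le a$. Condition also on all the other terms. The probability that $Y_i$
falls in a prescribed coset of $L$ is at most
\[
[H_{v_i}:H_{v_i}\cap L]^{-1}\le[H_a:H_a\cap L]^{-1}=\mu_a(L),
\]
because $H_a\subset H_{v_i}$. Finally, $\EE J^2=b^2T^2+bT$.

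(b) Given $a$, choose $\xi$ with $\psi(\xi)>a$ and put
$b=\psi(\varpi^{-1}\xi)$. Then
$A_a\subset\xi O/O\subset\varpi^{-1}\xi O/O\subset A_b$. By (\ref{index}),
$H_b$ has infinite index in $H_a$, so $\mu_a(H_b)=0$. Apply (a) with $L=H_b$
for all integers $a$ and $T$. Almost surely every interval of positive length
is $a$-marked for some integer $a$, and (b) follows. $\Box$

\medskip
An injective Borel map sends Borel sets to Borel sets. Hence, for an injective
path, $X(E)$ is Borel and
\begin{equation}\label{inj}
\nu(X(E))=|E\cap[0,\zeta)|
\end{equation}
for every Borel $E$. Theorem 2 now has the following consequence.

\begin{cor}
Let $\Psi$ be non-negative, non-decreasing and unbounded. For any chain of open
subgroups of $S$ as in Sect.~4 there is a gauge $h$ such that almost surely
$\HH^h(X(E))=|E|$ for all Borel $E\subset[0,\infty)$.
\end{cor}

2. From now on $\Psi(r)=r^\alpha$ with $\alpha>0$, and $G_n=S_n$. Let $T_n$ be
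the minimum of $\zeta$ and the first exit time from $S_n$. That exit time is
the time of the first jump not belonging to $S_n$. So $T_n$ is exponential;
denote its rate by $\lambda_n$.

\begin{prop}
If $m_n>\alpha$, then
\begin{equation}\label{rates}
q^{\alpha n}\Big(1-\frac\alpha{m_n}\Big)\le\frac1{u_n}\le\lambda_n\le q^{\alpha n}+1 .
\end{equation}
Almost surely $\tau_n=T_n$ for all large $n$.
\end{prop}

{\it Proof.} The jumps with $v_i>q^{\alpha n}$ belong to $S_n$, which gives the
last inequality. The middle one follows from $\tau_n\ge T_n$.

Let $\xi$ be uniform in $\varpi^{-n}O_n$. By (\ref{mean}) and the inequality
$1+\psi(\xi)\ge\|\xi\|^\alpha$,
\[
u_n=\int_0^\infty e^{-t}\pi(t,S_n)\,dt=\EE\frac1{1+\psi(\xi)}\le\EE\|\xi\|^{-\alpha}.
\]
By (\ref{tail}), the variable $n-\log_q\|\xi\|$ is stochastically smaller than
an exponential variable of rate $m_n\log q$. Hence
$u_n\le q^{-\alpha n}m_n/(m_n-\alpha)$, which is the first inequality.

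Let $p_n$ be the probability that $X$ leaves $S_n$ and returns to it before
$\zeta$. Restarting at the first return gives $u_n=\lambda_n^{-1}+p_nu_n$. Thus
\[
p_n=1-(\lambda_nu_n)^{-1}=O(m_n^{-1}+q^{-\alpha n}),
\]
and this is summable. Apply the Borel--Cantelli lemma. $\Box$

\medskip
The probability of a return before a fixed time $t$ is at most $e^tp_n$. So the
non-return probability studied in [K3] tends to 1 for every extension.

\medskip
3. Let $\gamma(h)\in[0,\infty]$ be as in the Introduction, with
$\inf\emptyset=\infty$. We write $\dim$ and $\Dim$ for the Hausdorff and
packing dimensions.

\begin{teo}
Let $K/k$ be any extension as in Sect.~2, let $\alpha>0$, and let $h$ be any
gauge. The following statements hold almost surely.

(a) For all Borel $E\subset[0,\infty)$,
\[
\HH^h(X(E))=|E|/\gamma(h).
\]
If $\gamma(h)=\infty$, the right side is read as $0$. If $\gamma(h)=0$, the
assertion is that $\HH^h(X(E))=\infty$ whenever $|E|>0$. In particular,
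$\HH^h(X(E))=|E|$ for $h_n=q^{-\alpha n}\log n$.

(b) If $\sum_n(q^{\alpha n}h_n)^2<\infty$, then
$\mathcal P^h(X([0,\infty)))=0$. Otherwise $\mathcal P^h(X(E))=\infty$ for all
Borel $E$ with $|E|>0$.

(c) For every $T>0$, as $n\to\infty$,
\[
\Delta_n:=\sup\{t-s:\ 0\le s<t\le T,\ X(t)-X(s)\in S_n\}\sim(\alpha\log q)\,nq^{-\alpha n}.
\]

(d) For all sets $E\subset[0,\infty)$,
\[
\dim X(E)=\alpha\dim E,\qquad \Dim X(E)=\alpha\Dim E .
\]
\end{teo}

{\it Proof.} Put $a_n=\lambda_nh_n$. By (\ref{rates}),
$a_n\sim h_n/u_n\sim q^{\alpha n}h_n$. So $\gamma=\gamma(h)$ is also the
abscissa of convergence of $\sum e^{-sa_n}$.

\smallskip
(a) Let $\gamma<s<c$. Then $a_n\to\infty$, and for large $n$
\[
\PP\{\tau_n+\tau_n'>ch_n\}=(1+ch_n/u_n)e^{-ch_n/u_n}\le e^{-sa_n}.
\]
Hence $W\le c$, and Proposition 3(a) gives $\HH^h(B\cap R)\ge\nu(B)/c$.

Now let $0<c<c_1<c_2<\gamma$. We verify (\ref{bad}). Fix $N\ge1$ and put
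$J(x)=\{n\ge N:a_n\le x\}$. There are arbitrarily large $x$ for which $J(x)$
has at least $e^{c_1x}$ elements, since otherwise $\sum e^{-c_2a_n}$ would
converge.

For such an $x$, take every $\lceil x^2\rceil$-th element of $J(x)$. This gives
ranks $n_1<\ldots<n_l$ in $J(x)$ with
\[
n_i-n_{i-1}\ge x^2,\qquad l=\lfloor e^{c_1x}/(x^2+1)\rfloor .
\]
Put $M=n_l$ and $s_i=cx/\lambda_{n_i}$, so that $s_i\ge ch_{n_i}$. On the event
in (\ref{bad}) we have $T_{n_i}\le\tau_{n_i}<s_i$ for all $i$.

For $i\ge2$ let $\theta_i$ be the time of the first jump belonging to
$S_{n_{i-1}}\setminus S_{n_i}$. These sets are disjoint, so the $\theta_i$ are
independent. Each $\theta_i$ is exponential with rate at most $\lambda_{n_i}$,
and $T_{n_i}=\min(T_{n_{i-1}},\theta_i)$. Therefore the probability in
(\ref{bad}) is at most
\[
\sum_{i=2}^l\PP\{T_{n_{i-1}}<s_i\}+\prod_{i=2}^l\PP\{\theta_i<s_i\}
\le Cxe^{c_1x}q^{-\alpha x^2}+\exp\big(-(l-1)e^{-cx}\big).
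\]
Here we used
$\PP\{T_{n_{i-1}}<s_i\}\le cx\lambda_{n_{i-1}}/\lambda_{n_i}$ and
(\ref{rates}); the constant $C$ does not depend on $x$. Since $c_1>c$, both
terms are $o(1/x)$. Moreover $M\to\infty$ as $x\to\infty$, and
$h_M/u_M\le a_M\le x$. This proves (\ref{bad}), so that
$\HH^h(B\cap R)\le\nu(B)/c$.

Let $c$ tend to $\gamma$ from each available side, and use (\ref{inj}). This
proves (a) for $E\subset[0,T)$ with almost every $T$, and hence for all $E$.
For $h_n=q^{-\alpha n}\log n$ we have $\gamma=1$.

\smallskip
(b) Suppose that $\sum a_n^2<\infty$, and fix $\varepsilon>0$. Call a ball of
rank $n$ {\it light} if it meets $R$ and has $\nu$-measure less than
$h_n/\varepsilon$. By Proposition 2(a,b), the expected total weight of the
light balls of rank $n$ is at most
\[
h_nu_n^{-1}\PP\{\tau_n<h_n/\varepsilon\}\le\varepsilon^{-1}(h_n/u_n)^2 .
\]
So the total weight of all light balls of rank at least $N$ tends to zero
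almost surely as $N\to\infty$. Any disjoint family of other balls meeting $R$
has total weight at most $\varepsilon\zeta$. Thus the packing premeasure of $R$
is zero.

Suppose that $\sum a_n^2=\infty$. Now let $\theta_n$ be the time of the first
jump belonging to $S_{n-1}\setminus S_n$, and let $\theta'_n$ be the same time
for the independent copy. These variables are independent and exponential, with
rates $\lambda_n-\lambda_{n-1}\sim(1-q^{-\alpha})\lambda_n$. For large $n$,
\[
\PP\{\theta_n+\theta_n'<\varepsilon h_n\}\ge\PP\{\theta_n<\varepsilon h_n/2\}^2\ge C_\varepsilon\min(1,a_n^2),
\]
with $C_\varepsilon>0$. So these independent events occur infinitely often. By
Proposition 5, $\tau_n=T_n\le\theta_n$ for large $n$. Hence
$\liminf(\tau_n+\tau_n')/h_n=0$. By Proposition 2(c),
$\liminf\nu(x+S_n)/h_n=0$ for $\nu$-almost all $x$.

Let $B$ have outer measure $\nu^*(B)>0$. For each such point $x\in B$ take the
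largest ball containing $x$ whose rank $n$ is at least $N$ and whose measure is
at most $\varepsilon h_n$. Distinct balls chosen in this way are disjoint, and
their total weight is at least $\nu^*(B)/\varepsilon$. So the packing
premeasure of $B$ is infinite. If $|E\cap[0,\zeta)|>0$, then by (\ref{inj})
every countable covering of $X(E)$ has a member of positive outer measure. This
proves (b).

\smallskip
(c) By monotonicity in $T$ it suffices to treat a fixed $T$. Let $\Gamma_v$ be
the supremum of the lengths of the intervals in $[0,T]$ that are not
$v$-marked. Such an interval lies in a gap which starts at $0$ or at a Poisson
point, so $\PP\{\Gamma_v>z\}\le(1+vT)e^{-vz}$. Considering disjoint intervals of
length $z$ gives $\PP\{\Gamma_v<z\}\le(1-e^{-vz})^{\lfloor T/z\rfloor}$. Take
$z=(1\pm\varepsilon)v^{-1}\log v$ and apply the Borel--Cantelli lemma. We find
that $\Gamma_v\sim v^{-1}\log v$ almost surely as $v\to\infty$ along any fixed
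geometric progression.

Put $b=q^{\alpha n}$ and $a=q^{\alpha(n-\varepsilon)}$. If $(s,t]$ is not
$b$-marked, then $X(t)-X(s)\in S_n$. Thus $\Delta_n\ge\Gamma_b$.

By (\ref{mean}) and (\ref{tail}), $\mu_a(S_n)\le q^{-\varepsilon m_n}$ for
$n\ge\varepsilon$. Apply Proposition 4(a) with $L=S_n$. The resulting
probabilities are $O(q^{2\alpha n-\varepsilon m_n})$, and they are summable
because $m_n\ge2^{n-1}$. Hence $\Delta_n\le\Gamma_a$ for all large $n$. Letting
$\varepsilon\to0$ along a sequence gives (c).

\smallskip
(d) Both dimensions are countably stable, so we may assume $E\subset[0,T]$. By
(c), the inverse of $X$ is H\"older continuous on $X([0,T])$ with every
exponent less than $\alpha$. This gives $\dim X(E)\ge\alpha\dim E$ and
$\Dim X(E)\ge\alpha\Dim E$.

For the opposite inequalities, cover $[0,T]$ by consecutive intervals of length
$q^{-\alpha n}$. In each of them the number of points $t_i$ with
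$v_i\le q^{\alpha n}$ is Poisson with mean 1. It is at least $n$ with
probability at most $1/n!$, and $\sum q^{\alpha n}/n!<\infty$. So almost
surely, for all large $n$, the image of every subset of $[0,T]$ of diameter at
most $q^{-\alpha n}$ is covered by $2n$ balls of radius $q^{-n}$.

The factor $2n$ is smaller than any positive power of $q^n$ for large $n$.
Applying this to coverings of $E$ gives $\dim X(E)\le\alpha\dim E$, and the
same inequality for the upper box dimension. The packing dimension is the
infimum, over countable coverings, of the supremum of the upper box dimensions
of the pieces. Hence $\Dim X(E)\le\alpha\Dim E$ as well. $\Box$

\end{document}
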